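\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}

\title{Only the Last Ring Counts -- a Short Analysis of the Spiteful Poisson Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the maximization of a non-negative submodular function over the independent sets of a matroid. Kulik, Oliveira, Schwartz and Singh recently analyzed a Poisson process of single element swaps that sometimes discards an element it has just chosen. They showed that it achieves an approximation of $(1-\varepsilon)/e$ in general and of $(1-\varepsilon)(1-1/e)$ for monotone functions.

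We give a short proof of their theorem, for the same algorithm and with the same constants. The idea is to follow only the part of the current solution that will survive to the end of the run. This set never shrinks, and a single comparison of marginals bounds its progress under every submodular function. Applying this bound twice proves the theorem. The proof uses no transition probabilities, no derivatives of the multilinear extension, no bound on the probabilities of individual elements, and no Lov\'asz extension.
\end{abstract}

\section{Introduction}

A function $f\colon 2^U\to\RR_+$ on a finite set $U$ is submodular if $f(S+j)-f(S)\ge f(T+j)-f(T)$ whenever $S\subseteq T\subseteq U$ and $j\notin T$.\footnote{We write $S+j$ for $S\cup\{j\}$ and $S-j$ for $S\setminus\{j\}$. The symbol $\perp$ stands for ``no element'', so $S+\perp$ and $S-\perp$ both equal $S$.} It is monotone if adding elements never decreases it. Maximizing such a function over the independent sets of a matroid $\M=(U,\I)$ has been a basic problem of combinatorial optimization since the work of Fisher, Nemhauser and Wolsey~\cite{FNW78}. Throughout, $k\ge1$ is the rank of $\M$ and $O\in\I$ is an optimal solution.

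The continuous greedy algorithm of Calinescu, Chekuri, P\'al and Vondr\'ak~\cite{CCPV11} gives an approximation of $1-1/e$ for monotone $f$, which is optimal with polynomially many value queries~\cite{NW78}. The measured continuous greedy algorithm of Feldman, Naor and Schwartz~\cite{FNS11} gives $1/e$ for general $f$, and more elaborate algorithms do better (see, e.g.,~\cite{BF24}). These algorithms build a fractional solution and then round it. They work with the multilinear extension $F(\mathbf x)=\E_{R\sim\mathbf x}[f(R)]$, where $R\sim\mathbf x$ contains each $j$ independently with probability $x_j$.

Ganz-Rozenman, Kulik, Schwartz and Singh~\cite{GKSS26} obtained the monotone guarantee with no rounding, by swapping elements at the events of a Poisson process. Kulik, Oliveira, Schwartz and Singh~\cite{KOSS26} extended this approach to general $f$. Their algorithm takes a few lines to state, but its analysis is considerably longer. The purpose of this paper is to give an analysis that is about as short as the algorithm.

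\subsection{Our Results}\label{sec:results}

The algorithm of~\cite{KOSS26} is called the Spiteful Greedy Swap Poisson Process (SGS-Poisson). It keeps an independent set $A$, which is empty at time $\varepsilon$, and acts at the events of a Poisson process of rate $k/t$ on $(\varepsilon,1]$. At an event at time $t$ it does the following.
\begin{enumerate}
\item It finds a base $Z(t)$ of maximum weight, where $j$ has weight $w_j(t)=F(t\one_A\vee\one_{\{j\}})-F(t\one_A)$.\footnote{As in~\cite{KOSS26}, the matroid is first padded with dummy elements; see Section~\ref{sec:prelim}.}
\item It finds an exchange map $h\colon Z(t)\to A\cup\{\perp\}$ (Definition~\ref{def:exchange}).
\item It picks $j\in Z(t)$ uniformly at random and sets $A\leftarrow A-h(j)+j$. If $h(j)=j$, it then removes $j$ from $A$ with probability $t$. This removal is the \emph{spiteful step}.
\end{enumerate}
The output is the set $A$ at time $1$. Our contribution is a new proof of the main theorem of~\cite{KOSS26}.

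\begin{theorem}[{\cite[Theorem 1.1]{KOSS26}}]\label{thm:main}
Let $f\colon 2^U\to\RR_+$ be submodular, let $\M=(U,\I)$ be a matroid, and let $0<\varepsilon\le1$. The output $A$ of SGS-Poisson is independent and satisfies $\E[f(A)]\ge(1-\varepsilon)(1/e)f(O)$. If $f$ is monotone, then $\E[f(A)]\ge(1-\varepsilon)(1-1/e)f(O)$.
\end{theorem}

The proof is given in full in Section~\ref{sec:poisson}. Beyond the definition of the algorithm, it relies only on diminishing returns and on textbook properties of Poisson processes.

\paragraph{Applications.}
The fast algorithms of~\cite{KOSS26} rest on a version of Theorem~\ref{thm:main} in which the swap is chosen by a randomized and approximate procedure. The same proof gives this version too (Theorem~\ref{thm:swap}), and it does not need the right continuity assumed in~\cite{KOSS26}.

\subsection{Our Techniques}

\paragraph{The original analysis.}
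The proof in~\cite{KOSS26} follows the potential $\E[F(t\one_{A(t)})]$, where $A(t)$ is the solution at time $t$. It computes the transition rates of the process and differentiates the potential. The terms coming from the growth of $t$, from swaps and from spiteful steps then have to be cancelled against each other. For non-monotone $f$, a separate differential inequality bounds $\Pr[j\in A(t)]$ for every $j$, and the Lov\'asz extension turns these bounds into a bound on values. We replace all of this by two observations.

\paragraph{Survivors.}
Store $A$ in $k$ slots, and give each slot its own Poisson clock of rate $1/t$. Such a clock is silent after time $t$ with probability exactly $t$. So the random set $R\sim t\one_{A(t)}$ that defines the weights is already present in the run: it is the set $R(t)$ of elements whose clocks never ring again. This set grows from $\varnothing$ to the output, and each slot contributes to it only once, at its last ring. Removals therefore never have to be accounted for.

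This view also explains the spiteful step. When a slot is offered the element it already holds, that element belongs to $R(t)$ with probability $t$, in which case its marginal is zero. The spiteful step wastes the offer with the same probability.

\paragraph{One inequality, used twice.}
Our bound on the growth of $R(t)$ does not use how $Z(t)$ was chosen, so it holds for every submodular function. Applied to $f$, it shows that the algorithm makes progress. Applied to $S\mapsto f(O\cup S)$, it shows that the algorithm damages the optimum only slowly, and nothing more is needed for non-monotone $f$.

\subsection{Additional Related Work}

Much of what we use is inherited. The quantity $\E[f(R(t))]$ equals the potential of~\cite{GKSS26,KOSS26}. For $g=f$, the inequality in Lemma~\ref{lem:growth} is an averaged form of~\cite[Lemma B.2]{KOSS26}, and the final integration is that of~\cite{FNS11}. Following the value of the union of $O$ with a partial solution is a standard device for non-monotone objectives~\cite{FNS11,BFNS14}. The fact that replacement at rate $1/t$ leaves a uniformly timed survivor is the continuous form of reservoir sampling~\cite{Vit85}, and the same weights appear in swap rounding~\cite{CVZ10}. To our knowledge, what is new is the analysis of the process through its survivors, and the second use of the growth inequality in place of bounds on element probabilities.

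We know of no proof of Theorem~\ref{thm:main} other than the one in~\cite{KOSS26}. Buchbinder, Feldman, Liu and Sarkar~\cite{BFLS26} give a simple variant of the monotone algorithm of~\cite{GKSS26} that avoids the Poisson process, and they too measure progress by the multilinear extension at a scaled indicator vector. Fu, Qiao, Tao, Wan and Zhang~\cite{FQTWZ26} carry the potential argument over to monotone weakly submodular functions. Aggarwal~\cite{Agg26} uses the guarantee of~\cite{KOSS26} as a black box for noisy oracles and bandit learning.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:poisson} proves Theorem~\ref{thm:main}, and Section~\ref{sec:applications} extends the proof to general swap procedures.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Poisson Processes.}
A \emph{clock} is a Poisson process of rate $1/t$ on $(\varepsilon,1]$, and its events are \emph{rings}. Let $\tau$ be the time of its last ring, with $\tau=\varepsilon$ if it never rings. We use three standard facts (see, e.g.,~\cite[Chapter 5]{Ross14}).
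\begin{enumerate}[label=(C\arabic*)]
\item\label{c:silent} Rings in disjoint intervals are independent, and the clock is silent in $(t,1]$ with probability $\exp(-\int_t^1 du/u)=t$. Thus $\Pr[\tau\le t]=t$, and $\tau$ has density $1$ on $(\varepsilon,1]$.
\item\label{c:last} Conditioning on $\tau=t$ does not change the law of the rings before $t$. Indeed, read backwards in the variable $\ln(1/t)$, the clock is a Poisson process of rate $1$, which starts afresh after its first event.
\item\label{c:merge} The rings of $k$ independent clocks form a Poisson process of rate $k/t$, in which each event comes from an independent and uniformly random clock.
\end{enumerate}

\paragraph{Matroids.}
We add $k$ dummy elements, which $f$ ignores and which are erased from the output. A set is now independent if it has at most $k$ elements and its original elements form an independent set. Every independent set can then be completed to a base by dummies, whose weight is zero. Hence $Z(t)$ has maximum weight among all independent sets.

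\begin{definition}\label{def:exchange}
Let $Z$ be a base and let $A\in\I$. A map $h\colon Z\to A\cup\{\perp\}$ is an \emph{exchange map} if it fixes every element of $Z\cap A$, every element of $A$ has exactly one preimage, and $A-h(j)+j\in\I$ for all $j\in Z$.
\end{definition}

Such a map always exists~\cite{Bru69}, and its last property keeps $A$ independent throughout the run. The choices of $Z(t)$ and $h$ may follow any measurable tie-breaking rule.

\paragraph{Submodular Functions.}
We write $g_S(j)=g(S+j)-g(S)$, which is zero for $j\in S$. If $g$ is submodular, then adding the elements of $T$ to $S$ one at a time gives
\begin{equation}\label{eq:sub}
\sum_{j\in T}g_S(j)\ \ge\ g(S\cup T)-g(S)\qquad\text{for all }S,T\subseteq U.
\end{equation}

\section{The Spiteful Greedy Swap Poisson Process}\label{sec:poisson}

\subsection{The Process}

Store $A$ in $k$ slots, and let $a_s\in A\cup\{\perp\}$ be the content of slot $s$. An exchange map takes each element of $A$ as a value once, and so it takes the value $\perp$ exactly $k-|A|$ times. We can therefore list $Z(t)=\{z_1,\dots,z_k\}$ so that $h(z_s)=a_s$ for every $s$. We call $z_s$ the \emph{offer} to slot $s$. Since $h$ fixes $Z(t)\cap A$,
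\begin{equation}\label{eq:offer}
\text{either } z_s\notin A \text{ or } z_s=a_s.
\end{equation}
Give the slots independent clocks. By~\ref{c:merge}, SGS-Poisson is exactly the following process.
\begin{quote}
When clock $s$ rings at time $t$: if $z_s\notin A$, replace the content of slot $s$ by $z_s$; if $z_s=a_s$, empty slot $s$ with probability $t$.
\end{quote}
The \emph{past} at time $t$ consists of all rings and random choices strictly before $t$. It determines the contents of the slots just before $t$. It also determines the weights, the base $Z(t)$ and the offers that would be used if a clock rang at $t$, so these are defined for every $t$. For fixed $t$, almost surely no clock rings at $t$.

\subsection{Analysis of SGS-Poisson}

Let $A(t)$ be the solution at time $t$, and let $\tau_s$ be the last ring of clock $s$. The set of \emph{survivors} is
\[
R(t)=\{\,j\in A(t) : \text{the clock of the slot holding $j$ is silent in }(t,1]\,\}.
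\]
It starts at $R(\varepsilon)=\varnothing$ and ends at the output $R(1)=A(1)$. It changes only at the times $\tau_s$, when it gains whatever the last ring leaves in slot $s$.

We need two lemmas, which are proved in Section~\ref{sec:proofs}. The first says that the weights are the expected marginals with respect to the survivors.

\begin{lemma}\label{lem:weights}
Given the past at time $t$, we have $R(t)\sim t\one_{A(t)}$. In particular, $\E[f_{R(t)}(j)\mid\text{past}]=w_j(t)$ for every $j\in U$.
\end{lemma}

The second says that the survivors gain value at least as fast as if each element of $Z(t)$ were added to them at rate $1$.

\begin{lemma}\label{lem:growth}
For every submodular $g\colon2^U\to\RR$, the function $t\mapsto\E[g(R(t))]$ is Lipschitz, and for almost every~$t$,
\[
\frac{d}{dt}\,\E[g(R(t))]\ \ge\ \E\Big[\sum_{j\in Z(t)}g_{R(t)}(j)\Big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
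Let $Q(t)=\E[f(R(t))]$ and $P(t)=\E[f(O\cup R(t))]$. Both are Lipschitz by Lemma~\ref{lem:growth}, so inequalities between their derivatives that hold almost everywhere can be integrated.

Apply Lemma~\ref{lem:growth} to $f$. The base $Z(t)$ is determined by the past and weighs at least as much as $O$. Hence Lemma~\ref{lem:weights} and~\eqref{eq:sub} give
\[
Q'(t)\ \ge\ \E\Big[\sum_{j\in Z(t)}f_{R(t)}(j)\Big]\ \ge\ \E\Big[\sum_{j\in O}f_{R(t)}(j)\Big]\ \ge\ P(t)-Q(t).
\]
That is, $(e^tQ(t))'\ge e^tP(t)$, and so
\begin{equation}\label{eq:int}
e\cdot\E[f(A(1))]\ \ge\ e^\varepsilon f(\varnothing)+\int_\varepsilon^1e^tP(t)\,dt.
\end{equation}

If $f$ is monotone, then $P(t)\ge f(O)$. The integral is then at least $(e-e^\varepsilon)f(O)\ge(1-\varepsilon)(e-1)f(O)$, because $e^\varepsilon\le1-\varepsilon+\varepsilon e$ by convexity.

For general $f$, apply Lemma~\ref{lem:growth} to the non-negative submodular function $g(S)=f(O\cup S)$. By~\eqref{eq:sub},
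\[
P'(t)\ \ge\ \E\big[g(R(t)\cup Z(t))-g(R(t))\big]\ \ge\ -P(t).
\]
Thus $e^tP(t)$ is non-decreasing. It starts at $e^\varepsilon f(O)\ge f(O)$, so the integral is at least $(1-\varepsilon)f(O)$.

In both cases, dividing~\eqref{eq:int} by $e$ gives the claimed bound.
\end{proof}

\subsection{Proofs of the Lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
By~\ref{c:silent}, each clock is silent in $(t,1]$ with probability $t$, independently of the past and of the other clocks. So, given the past, $R(t)\sim t\one_{A(t)}$ and $R(t)+j\sim t\one_{A(t)}\vee\one_{\{j\}}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Almost surely no two clocks ring together. Let $\Delta_s$ be the change in $g(R(\cdot))$ at time $\tau_s$. Since $\tau_s$ has density $1$ on $(\varepsilon,1]$, for every $T\in[\varepsilon,1]$ we have
\[
\E[g(R(T))]\ =\ g(\varnothing)+\int_\varepsilon^T\ \sum_{s=1}^k\E[\Delta_s\mid\tau_s=t]\ dt.
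\]
The integrand is bounded. It therefore suffices to show, for each slot $s$ and time $t$, that
\begin{equation}\label{eq:slot}
\E[\Delta_s\mid\tau_s=t]\ \ge\ \E[g_{R(t)}(z_s)],
\end{equation}
where $z_s$ is the offer at time $t$ and the right side is not conditioned on $\tau_s$.

Let $X$ be the set of survivors at time $t$ in the slots other than $s$. It is determined by the past and by the other clocks. By~\ref{c:last}, conditioning on $\tau_s=t$ does not change the joint law of the past and $X$. So we may fix the past and $X$ on both sides of~\eqref{eq:slot}, which also fixes $a_s$ and $z_s$. On the left side, the set of survivors is $X$ just before time $t$, and it gains whatever the ring leaves in slot $s$. On the right side, by~\ref{c:silent}, $R(t)$ equals $X+a_s$ with probability $t$ and equals $X$ otherwise. By~\eqref{eq:offer} there are two cases.
\begin{itemize}
\item Suppose $z_s\notin A$. The ring leaves $z_s$ in the slot, so the left side is $g_X(z_s)$. On the right side $X\subseteq R(t)$ and $z_s\notin R(t)$, so $g_{R(t)}(z_s)\le g_X(z_s)$ by submodularity.
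\item Suppose $z_s=a_s$. The ring leaves $z_s$ in the slot with probability $1-t$ and empties the slot otherwise, so the left side is $(1-t)\,g_X(z_s)$. The right side is $t\cdot0+(1-t)\,g_X(z_s)$, which is the same.\qedhere
\end{itemize}
\end{proof}

\section{Applications}\label{sec:applications}

This section is not needed for Theorem~\ref{thm:main}. To obtain fast algorithms, Kulik et al.\ let a procedure of the following kind choose the swap.

\begin{definition}[{\cite[Section 3.1]{KOSS26}}]\label{def:swap}
A \emph{swap procedure} takes $t$ and $A\in\I$ and returns a random pair $(I,J)\in(A\cup\{\perp\})\times U$, whose law is a measurable function of $t$. It is \emph{valid} if:
\begin{enumerate}[label=(\roman*)]
\item $A-I+J\in\I$;
\item\label{v:same} $I=J$ whenever $J\in A$;
\item\label{v:out} $\Pr[I=i]=1/k$ for all $i\in A$;
\item\label{v:in} $\Pr[J=j]\le1/k$ for all $j\in U$.
\end{enumerate}
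For $\eta\ge0$, it is \emph{$\eta$-almost-above-average} if $k\,\E[w_J(t)]\ge F(t\one_A\vee\one_O)-F(t\one_A)-\eta$ for all $t$ and $A$.
\end{definition}

At an event at time $t$, the process now calls the procedure and sets $A\leftarrow A-I+J$. If $I=J$, it then removes $J$ with probability $t$. The expected number of calls is $\int_\varepsilon^1(k/t)\,dt=k\ln(1/\varepsilon)$. The next theorem recovers~\cite[Lemmas 3.2 and 3.3]{KOSS26}. The swap procedures and the preprocessing that lead from these lemmas to query bounds are in~\cite{KOSS26}, and we do not revisit them.

\begin{theorem}\label{thm:swap}
With a valid $\eta$-almost-above-average swap procedure, the output $A$ is independent and
\[
\E[f(A)]\ \ge\ (1-\varepsilon)\,\alpha f(O)+f(\varnothing)/e-\eta,
\]
where $\alpha=1/e$ in general and $\alpha=1-1/e$ if $f$ is monotone.
\end{theorem}

\begin{proof}
By~\ref{v:out}, $I$ is distributed as the content of a uniformly random slot. So the process can be run with slots as before, with the offer $z_s$ drawn afresh from the law of $J$ given $I=a_s$. Property~\ref{v:same} gives~\eqref{eq:offer}. Lemma~\ref{lem:weights} is unaffected, and so is the proof of~\eqref{eq:slot}, once we fix $z_s$ together with the past and $X$.

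Given the past, let $q_j=\sum_s\Pr[z_s=j]=k\Pr[J=j]$, which lies in $[0,1]$ by~\ref{v:in}. The offers and $R(t)$ are independent given the past, so summing~\eqref{eq:slot} over the slots yields
\[
\frac{d}{dt}\,\E[g(R(t))]\ \ge\ \E\Big[\sum_{j\in U}q_j\,g_{R(t)}(j)\Big].
\]
For $g=f$, Lemma~\ref{lem:weights} and the almost-above-average property give $Q'\ge P-Q-\eta$. For $g(S)=f(O\cup S)$, let $N=\{j:g_{R(t)}(j)<0\}$. By~\eqref{eq:sub},
\[
\sum_{j\in U}q_j\,g_{R(t)}(j)\ \ge\ \sum_{j\in N}g_{R(t)}(j)\ \ge\ -g(R(t)),
\]
and hence $P'\ge-P$. We conclude as in the proof of Theorem~\ref{thm:main}. The only change is that the right side of~\eqref{eq:int} decreases by $(e-e^\varepsilon)\eta\le e\eta$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Agg26}
V.~Aggarwal. Adversarial resilience of Poisson-process submodular maximization over matroids, and full-bandit learning. arXiv:2608.12134, 2026.

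\bibitem{Bru69}
R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bulletin of the Australian Mathematical Society}, 1:161--167, 1969.

\bibitem{BF24}
N.~Buchbinder and M.~Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. In \emph{STOC}, pages 1820--1831, 2024.

\bibitem{BFLS26}
N.~Buchbinder, M.~Feldman, S.~Liu, and S.~Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296, 2026.

\bibitem{BFNS14}
N.~Buchbinder, M.~Feldman, J.~Naor, and R.~Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, pages 1433--1452, 2014.

\bibitem{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak. Maximizing a monotone submodular function subject to a matroid constraint. \emph{SIAM Journal on Computing}, 40(6):1740--1766, 2011.

\bibitem{CVZ10}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, pages 575--584, 2010.

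\bibitem{FNS11}
M.~Feldman, J.~Naor, and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, pages 570--579, 2011.

\bibitem{FNW78}
M.~L. Fisher, G.~L. Nemhauser, and L.~A. Wolsey. An analysis of approximations for maximizing submodular set functions---II. \emph{Mathematical Programming Study}, 8:73--87, 1978.

\bibitem{FQTWZ26}
S.~Fu, Y.~Qiao, D.~Tao, Z.~Wan, and Q.~Zhang. Poisson exchange beyond submodularity: Effective approximation algorithms for offline and online subset selection over matroids. arXiv:2609.24569, 2026.

\bibitem{GKSS26}
A.~Ganz-Rozenman, A.~Kulik, R.~Schwartz, and M.~Singh. A Poisson process for submodular maximization. In \emph{STOC}, 2026. arXiv:2605.03071.

\bibitem{KOSS26}
A.~Kulik, T.~Oliveira, R.~Schwartz, and M.~Singh. If it is good then drop it -- a spiteful Poisson process for submodular maximization. arXiv:2608.05062, 2026.

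\bibitem{NW78}
G.~L. Nemhauser and L.~A. Wolsey. Best algorithms for approximating the maximum of a submodular set function. \emph{Mathematics of Operations Research}, 3(3):177--188, 1978.

\bibitem{Ross14}
S.~M. Ross. \emph{Introduction to Probability Models}. Academic Press, 11th edition, 2014.

\bibitem{Vit85}
J.~S. Vitter. Random sampling with a reservoir. \emph{ACM Transactions on Mathematical Software}, 11(1):37--57, 1985.

\end{thebibliography}
}

\end{document}
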